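# A short proof of the Koelink–Stokman formulas for the Haar functional on quantum SU(1,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koelink and Stokman showed that the Haar functional of quantum $SU(1,1)$, restricted to functions of the spherical elements $\rho_{\infty,t}$ and $\rho_{s,t}$, is a Jackson integral and an Askey–Wilson type integral, respectively. We derive both formulas from one proposition on Jacobi matrices, proved by differentiating the eigenvalue equation in a parameter and telescoping. No explicit orthogonality relations, Poisson kernels or ${}_8W_7$ series are needed. The genericity and trace-class hypotheses of the Askey–Wilson formula are removed.

## 1. The theorem

Fix $0<q<1$ and put $p=q^2$. Write $(y)_k=\prod_{j=0}^{k-1}(1-yp^j)$ and $(y_1,\dots,y_r)_k=\prod_i(y_i)_k$. Let $\Theta(y)=(y,p/y)_\infty$, so that $\Theta(py)=-y^{-1}\Theta(y)$.

On $\ell^2(\mathbb Z)$ define
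$$Qe_k=q^{-k}e_k,\qquad \alpha e_k=\sqrt{1+q^{-2k}}\,e_{k+1}.$$
The representation $\pi_\theta$ of quantum $SU(1,1)$ sends the generators $\alpha,\gamma$ to $\alpha, e^{i\theta}Q$. Throughout, $s,t$ are real with $|s|,|t|>q^{-1}$, and $\sigma=s+s^{-1}$, $\tau=t+t^{-1}$. The spherical elements are
$$\rho_{\infty,t}=\gamma\alpha+\alpha^*\gamma^*+\tau\gamma\gamma^*,$$
$$2\rho_{s,t}=\alpha^2+\alpha^{*2}+q(\gamma^2+\gamma^{*2})+q\tau(\alpha^*\gamma+\gamma^*\alpha)-q\sigma\rho_{\infty,t}.$$
We will show that, for either element $\rho$, the band matrix $\pi_\theta(\rho)$ is self-adjoint on $\mathcal D=\operatorname{Dom}Q^2$. For a bounded Borel function $f\ge0$, the Haar functional of [KS, §2] is given by
$$h(f(\rho))=\sum_{k\in\mathbb Z}q^{-2k}\,\frac1{2\pi}\int_0^{2\pi}\langle f(\pi_\theta(\rho))e_k,e_k\rangle\,d\theta\in[0,\infty].\tag{1}$$

For real $w$, define the Bernstein–Szegő measure $\beta_w$ by
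$$\int g\,d\beta_w=\frac1{2\pi}\int_0^\pi \frac{4\sin^2\varphi\;g(2\cos\varphi)}{1-2w\cos\varphi+w^2}\,d\varphi+\mathbf 1_{|w|>1}\,(1-w^{-2})\,g(w+w^{-1}).$$
Finally, define a set $\Lambda$ and a multiset $\Omega$ by
$$\Lambda=\{tq^{2n}\}_{n\in\mathbb Z}\cup\{-q^{2n}/t\}_{n\ge0},$$
$$\Omega=\{q^{2n+1}s/t\}_{n\ge0}\sqcup\{q^{2n+1}t/s\}_{n\ge0}\sqcup\{-q^{2n+1}st\}_{n\in\mathbb Z}.$$

**Theorem.** *In (A)–(C), let $f\ge0$ be bounded and Borel.*

**(A)** *We have*
$$h(f(\rho_{\infty,t}))=\frac1{|t-t^{-1}|}\sum_{\kappa\in\Lambda}|\kappa|f(\kappa).$$

**(B)** *We have*
$$h(f(\rho_{s,t}))=\frac1{q\,|s-s^{-1}|\,|t-t^{-1}|}\sum_{w\in\Omega}|w|\int f(y/2)\,d\beta_w(y).$$

**(C)** *Put*
$$W(z)=\frac{(z^2,z^{-2})_\infty}{\prod_c\,(cz,c/z)_\infty},\qquad C=\frac{(p)_\infty^2\,\Theta(-s^2)\,\Theta(-t^2)}{(s^2-1)(t^2-1)},$$
*where $c$ runs over $qs/t,\ qt/s,\ -qst,\ -q/(st)$. If $s^2t^{\pm2}\notin q^{2\mathbb Z}$, the right side of (B) equals*
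$$\frac C{2\pi}\int_0^\pi f(\cos\varphi)W(e^{i\varphi})\,d\varphi+C\sum_{w\in\Omega,\ |w|>1}f\Big(\frac{w+w^{-1}}2\Big)\operatorname*{Res}_{z=w}\frac{W(z)}z.$$

**(D)** *Let $f$ be a complex Borel function with $(1+y^2)f(y)$ bounded. For either $\rho$, the operator $f(\pi_\theta(\rho))Q^2$ extends to a trace-class operator, and the formulas above hold, with absolute convergence, for*
$$h(f(\rho))=\frac1{2\pi}\int_0^{2\pi}\operatorname{Tr}\big(f(\pi_\theta(\rho))Q^2\big)\,d\theta.$$
*Formula (A) holds in this form for every bounded Borel $f$ for which that operator is trace class.*

### Previous work and what is new

The main result of Koelink and Stokman consists of the trace forms of (A), their Jackson integral [KS, Cor. 4.3], and (C), their Askey–Wilson type integral [KS, Thm. 5.6, Cor. 5.7]. They prove (C) for continuous compactly supported $f$, under a trace-class hypothesis. Their formulas for the other $K$-types [KS, Thms. 4.5, 5.8] are obtained from these by inserting a polynomial factor into $f$.

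Their proof adapts the method of Koelink and Verding [KV] for quantum $SU(2)$. It uses:

- the explicit eigenvectors of $\pi_\theta(\rho_{\infty,t})$ and their norms, from [CKK];
- the matrix elements of $Q^2$ in that basis;
- the Al-Salam–Chihara orthogonality measure and the little $q$-Jacobi function transform [Ka], [KS, App. A];
- two Poisson kernels evaluated in terms of ${}_8W_7$ series, one from [ARS] and one by Rahman [KS, App. B];
- Bailey's summation formula and a theta identity, to combine the two kernels.

Koelink and Rosengren [KR] later generalised Rahman's evaluation, again through ${}_8W_7$ transformations. Stokman [St] simplified the construction of the spherical functions, a different part of [KS]. I know of no other proof of (A) or (C).

What is new here is the proof, which uses none of the listed ingredients. It also gives formula (B), valid without genericity, and the automatic trace-class property in (D). Besides standard spectral theory and Liouville's theorem, we use only the $q$-binomial theorem and Heine's transformation, both stated below.

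The guiding observation is that
$$\frac{\partial}{\partial\tau}\pi_\theta(\rho_{\infty,t})=Q^2,\qquad \frac{\partial}{\partial\sigma}(2\rho_{s,t})=-q\rho_{\infty,t}.$$
Thus each weight in a trace we need is a parameter derivative of the operator itself. This is the setting of the Hellmann–Feynman theorem and of the Birman–Solomyak formula (see [Si]), though we use neither. From [KV] and [KS] we keep the idea of diagonalising $\rho_{\infty,t}$ first and then averaging over $\theta$.

## 2. A proposition on Jacobi matrices

Let $A,B,\lambda_0$ be real with $B\lambda_0\ne0$ and $AB\in\{0,1\}$. Put $\lambda_n=\lambda_0q^{2n}$ for $n\in\mathbb Z$. We consider two cases:

- the *line*, $I=\mathbb Z$;
- the *half-line*, $I=\mathbb Z_{\ge0}$, where we require $B=-\lambda_0/q$.

Assume that $(A+q\lambda_n)(B+q\lambda_n)>0$ for $n\in I$, and define on $\ell^2(I)$
$$Le_n=a_ne_{n+1}+\sigma\lambda_ne_n+a_{n-1}e_{n-1},\qquad a_n=\sqrt{(A+q\lambda_n)(B+q\lambda_n)}.$$
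On the half-line, $a_{-1}=0$.

Let $N=\operatorname{diag}(\lambda_n)$. Since $a_n=q|\lambda_n|+O(1)$ and $a_{n-1}=q^{-1}|\lambda_n|+O(1)$, we have
$$\|(L-\sigma N)u\|\le(q+q^{-1})\|Nu\|+\text{const}\cdot\|u\|.$$
As $|\sigma|>q+q^{-1}$, the Kato–Rellich theorem shows that $L$ is self-adjoint on $\operatorname{Dom}N$, with the finitely supported sequences as a core. In particular,
$$u\in\ell^2\ \text{ and }\ Lu\in\ell^2\text{ (computed entrywise)}\quad\Longrightarrow\quad u\in\operatorname{Dom}N.\tag{2}$$

Let $\mu_n$ be the spectral measure of $L$ at $e_n$. Define signed measures $M_w=w\delta_w$ if $AB=0$, and $M_w=w\beta_w$ if $AB=1$.

**Proposition.** *On bounded Borel sets,*
$$(s-s^{-1})\sum_{n\in I}\lambda_n\mu_n=\sum_{n\in I}M_{s\lambda_n}-\sum_{j\ge0}M_{-q^{2j+1}B/s}-\sum_{j\ge0}M_{-q^{2j+1}A/s},\tag{3}$$
*where the last sum is omitted on the half-line. Each sum is a measure of constant sign for which $(1+y^2)^{-1}$ is integrable.*

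**Proof.** We compare the imaginary parts of the Cauchy transforms of both sides.

**Step 1: the right side.** For nonreal $z$ with $|z|<1$, put $x=z^{-1}+ABz$. Then $x$ is nonreal, and
$$\int\frac{dM_w(y)}{x-y}=\frac{wz}{1-wz}.\tag{4}$$
This is immediate for $AB=0$. For $AB=1$ and $|w|<1$, use the expansion
$$\frac{\sin\varphi}{1-2u\cos\varphi+u^2}=\sum_{k\ge0}u^k\sin(k+1)\varphi$$
at $u=w$ and $u=z$. Orthogonality of the sines gives $\int(x-y)^{-1}d\beta_w=z/(1-wz)$. The case $|w|=1$ follows by continuity. For $|w|>1$ we have $\beta_w=w^{-2}\beta_{1/w}+(1-w^{-2})\delta_{w+1/w}$, whose transform is
$$\frac{w^{-2}z}{1-z/w}+\frac{(1-w^{-2})z}{(1-wz)(1-z/w)}=\frac z{1-wz}.$$

Denote the imaginary part of (4) by $J(w)=\operatorname{Im}(1-wz)^{-1}$. It is $O(\min(|w|,|w|^{-1}))$, so all sums of $J$ below converge absolutely. Put
$$\Sigma_A=\sum_{j\ge0}J(-q^{2j+1}A/s),\qquad \Sigma_B=\sum_{j\ge0}J(-q^{2j+1}B/s).$$

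**Step 2: one solution of $L\phi=x\phi$.** The solution is a little $q$-Jacobi function, as in [Ka]. We derive the few facts we need. Put
$$\xi=-\frac q{Bsz},\qquad \eta=-\frac{qAz}s,\qquad \zeta=\frac p{s^2},\qquad v_n=-\frac{qB}{\lambda_n}.$$
From now on, restrict $z$ to the open set where
$$1+|\xi|<2|\operatorname{Im}\xi|,\qquad |\eta|<\tfrac12.\tag{5}$$
This set contains $i\varepsilon$ for small $\varepsilon>0$. With $z$ fixed, (5) persists for $s$ in a small closed complex disc around its given value. In this step $s$ ranges over such a disc.

For $|v|<1$, Heine's transformation [GR, (1.4.1)] states that
$$E(v):=(v)_\infty\sum_{k\ge0}\frac{(\xi,\eta)_k}{(p,\zeta)_k}v^k=\frac{(\eta)_\infty}{(\zeta)_\infty}\sum_{k\ge0}c_k\,(v)_k\,(\xi vp^k)_\infty,\tag{6}$$
where $c_k=(p)_k^{-1}\prod_{j=0}^{k-1}(\eta-\zeta p^j)$. The right side extends $E$ to an entire function. Comparing coefficients in the power series $E(v)/(v)_\infty$ gives
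$$E(v)=\big(1+s^{-2}-(\xi+\eta)v\big)E(pv)-(s^{-2}-\xi\eta v)(1-pv)E(p^2v).$$
Write $E_n=E(v_n)$. At $v=v_{n+1}$ this equation becomes
$$-s\lambda_nE_{n+1}=(x-\sigma\lambda_n)E_n+\frac{a_{n-1}^2}{s\lambda_{n-1}}E_{n-1}.$$
Define real numbers $g_n$, independent of $s$, by $g_0=1$ and $a_ng_{n+1}=-\lambda_ng_n$. Then $\phi_n=g_ns^nE_n$ satisfies
$$a_n\phi_{n+1}+a_{n-1}\phi_{n-1}=(x-\sigma\lambda_n)\phi_n\qquad(n\in I).\tag{7}$$
On the line, $E_n\to1$ and $|\phi_{n+1}/\phi_n|\to|s|/q>1$ as $n\to-\infty$. So $\phi$ is square-summable at $-\infty$.

To study $n\to+\infty$, write (6) as
$$E_n=\frac{(\eta)_\infty}{(\zeta)_\infty}\,F_n\prod_{m=-\infty}^{n-1}\Big(1-\frac1{s\lambda_mz}\Big),\qquad F_n=\sum_{k\ge0}c_k\frac{(v_n)_k}{(\xi v_n)_k}.\tag{8}$$
For real $v$ we have $|1-\xi v|\ge|\operatorname{Im}\xi|\max(|v|,|\xi|^{-1})$. By (5), $|1-v|\le2|1-\xi v|$. The terms of $F_n$ are therefore bounded by $2^k|c_k|$, which decays geometrically since $|\eta|<\frac12$.

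Now $|v_n|\to\infty$, and $|\eta/\xi|=AB|z|^2<1$. Dominated convergence gives, uniformly in $s$,
$$F_n\longrightarrow\sum_{k\ge0}c_k\xi^{-k}=\frac{(\zeta/\xi)_\infty}{(\eta/\xi)_\infty}=\frac{(-qBz/s)_\infty}{(ABz^2)_\infty}\ne0.\tag{9}$$
The first equality is the $q$-binomial theorem [GR, (1.3.2)]. All these functions are holomorphic in $s$, so their derivatives converge too.

**Step 3: differentiate and telescope.** Let $\partial=s\,d/ds$, evaluated at the given real $s$. Put $G=(x-L)^{-1}$ and $G_n=\langle Ge_n,e_n\rangle$.

The usual Green function formula, valid by (2), is $G_n=\phi_n\psi_n$. Here $\psi$ is the solution of (7) that is square-summable at $+\infty$, normalised by
$$a_n(\psi_n\phi_{n+1}-\psi_{n+1}\phi_n)=1.$$
On the half-line, $\psi$ is only required to solve (7) for $n\ge1$. Since
$$\operatorname{Im}G_n=-\operatorname{Im}x\,\|Ge_n\|^2\neq0,\tag{10}$$
no $\phi_n$ vanishes.

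Set $r_n=a_n\phi_{n+1}/\phi_n=-s\lambda_nE_{n+1}/E_n$ and
$$T_n:=a_n(\psi_n\,\partial\phi_{n+1}-\psi_{n+1}\,\partial\phi_n)=\partial\log\phi_n+G_n\,\partial r_n.\tag{11}$$
The equality follows by differentiating $a_n\phi_{n+1}=r_n\phi_n$. Now differentiate (7), multiply by $\psi_n$, and subtract $\partial\phi_n$ times the equation for $\psi$. The result is
$$(s-s^{-1})\lambda_nG_n=T_{n-1}-T_n.\tag{12}$$
On the half-line $r_0=x-\sigma\lambda_0$, so by (11) this also holds at $n=0$ if we define $T_{-1}=\partial\log\phi_0$.

It remains to find $\operatorname{Im}T_n$ at the two ends. The factors $s^n$ and $(\zeta)_\infty$ have real logarithmic derivatives, so (8) gives
$$\operatorname{Im}\partial\log\phi_n=\Sigma_A-\sum_{m=-\infty}^{n-1}J(s\lambda_m)+\operatorname{Im}\partial\log F_n.\tag{13}$$

*Right end.* By (8) and (9), $r_n=(z^{-1}-s\lambda_n)F_{n+1}/F_n\to z^{-1}$ uniformly in $s$. Hence $\partial r_n\to0$, while $|G_n|\le|\operatorname{Im}x|^{-1}$. By (9), (11) and (13),
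$$\lim_{n\to+\infty}\operatorname{Im}T_n=\Sigma_A+\Sigma_B-\sum_{m\in\mathbb Z}J(s\lambda_m).$$

*Left end of the half-line.* Here $v_0=1$, so $F_0=1$, and
$$\operatorname{Im}T_{-1}=\Sigma_A-\sum_{m<0}J(s\lambda_m).$$

*Left end of the line.* The function $E$ is holomorphic in $(v,s)$, with $E(0)=1$. So as $n\to-\infty$,
$$\partial\log\phi_n=n+o(1),\qquad \partial r_n=-s\lambda_n+O(1).$$
Since $\operatorname{Dom}L=\operatorname{Dom}N$, the operator $NG^*$ is bounded, and taking adjoints gives $\|Ge_n\|=O(|\lambda_n|^{-1})$. Thus $G_n\to0$, and $\lambda_n\operatorname{Im}G_n\to0$ by (10). Hence $\operatorname{Im}T_n\to0$.

Summing the imaginary part of (12), we obtain
$$(s-s^{-1})\sum_{n\in I}\lambda_n\operatorname{Im}G_n=\sum_{n\in I}J(s\lambda_n)-\Sigma_B-\Sigma_A,$$
with $\Sigma_A$ omitted on the half-line.

This is (3) integrated against the Poisson kernel $\operatorname{Im}(x-y)^{-1}$. Each sum in (3) has terms of one sign, so the convergence just proved shows that it integrates $(1+y^2)^{-1}$. The Poisson integrals of the two sides are harmonic and agree on an open set of $x$, hence on a half-plane. Stieltjes inversion gives (3). ∎

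## 3. Proof of (A)

Let $D_\theta e_k=e^{ik\theta}e_k$. The conjugation $T\mapsto D_\theta^*TD_\theta$ fixes $Q$, sends $\alpha$ to $e^{-i\theta}\alpha$, and does not change the diagonal entries in (1). It turns $\pi_\theta(\rho_{\infty,t})$ into
$$K=Q\alpha+\alpha^*Q+\tau Q^2.$$
In the basis $(e_{-n})_{n\in\mathbb Z}$, the matrix $K$ has diagonal entries $\tau q^{2n}$ and off-diagonal entries $a_n=q^n\sqrt{1+q^{2n+2}}$. So $K$ is the matrix $L$ on the line, with $A=0$, $B=q^{-1}$, $\lambda_0=1$, and $t$ in place of $s$.

Thus $K$ is self-adjoint on $\mathcal D$, and (3) reads
$$(t-t^{-1})\sum_{n\in\mathbb Z}q^{2n}\mu_n=\sum_{n\in\mathbb Z}tq^{2n}\,\delta_{tq^{2n}}+\sum_{j\ge0}t^{-1}q^{2j}\,\delta_{-q^{2j}/t}.$$
This is (A). ∎

The formula also shows that every $\mu_n$ is carried by $\Lambda$ and that every point of $\Lambda$ is an eigenvalue of $K$. The eigenvalues are simple, because the Wronskian of two $\ell^2$ solutions is constant and tends to $0$ as $n\to+\infty$. Hence $K$ has an orthonormal eigenbasis $(u_\kappa)_{\kappa\in\Lambda}$. We will not need a formula for it.

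## 4. Proof of (B)

The same conjugation turns $2\pi_\theta(\rho_{s,t})$ into
$$H_\theta=e^{2i\theta}X+e^{-2i\theta}X^*-q\sigma K,\qquad X=\alpha^{*2}+q\tau\alpha^*Q+qQ^2.$$
Here products and adjoints are those of band matrices, which act on all sequences.

**Two relations.** We have the Podleś-type relations (cf. [Po])
$$KX=q^2XK,\qquad X^*X=(1+q^2tK)(1+q^2t^{-1}K).\tag{14}$$
To check them, use
$$\alpha Q=qQ\alpha,\quad Q\alpha^*=q\alpha^*Q,\quad \alpha^*\alpha=1+Q^2,\quad \alpha\alpha^*=1+q^2Q^2.$$
Both $XK$ and $q^{-2}KX$ reduce to
$$\begin{aligned}&\alpha^{*3}Q+(1+q^2)\tau\alpha^{*2}Q^2+\alpha^*\big(q^{-1}Q+(q^{-1}+q^3+q\tau^2)Q^3\big)\\&\qquad+\tau\big(q^{-1}Q^2+(q^{-1}+q)Q^4\big)+qQ^3\alpha.\end{aligned}$$
Both sides of the second relation reduce to
$$Y+Y^*+1+(q^2+q^4+q^2\tau^2)Q^2+(q^2+q^6+q^4\tau^2)Q^4,$$
where $Y=q^5\alpha^{*2}Q^2+\tau\alpha^*\big(q^2Q+(q^4+q^6)Q^3\big)$.

**Two Jacobi matrices.** The entries of $X$ in column $k$ are $O(1+q^{-2k})$. So $X$ and $X^*$ map $\mathcal D$ into $\ell^2$, and $\langle Xu,v\rangle=\langle u,X^*v\rangle$ for $u,v\in\mathcal D$.

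By (14), the $\ell^2$ sequence $Xu_\kappa$ satisfies $KXu_\kappa=q^2\kappa Xu_\kappa$. By (2) it lies in $\mathcal D$, and is therefore a multiple of $u_{q^2\kappa}$. By (14) again,
$$\|Xu_\kappa\|^2=(1+q^2t\kappa)(1+q^2\kappa/t)>0.$$
Write $u_n^+=u_{tq^{2n}}$ for $n\in\mathbb Z$, and $u_n^-=u_{-q^{2n}/t}$ for $n\ge0$. Choose the phases so that $Xu_n^\pm$ is a positive multiple of $u_{n+1}^\pm$.

In this basis $H_0$ is the direct sum $L^+\oplus L^-$ of two matrices from Section 2. Both have $A=-t$, $B=-t^{-1}$, and $N=-qK$ on the respective chain:

- $L^+$ acts on the line, with $\lambda_n^+=-tq^{2n+1}$;
- $L^-$ acts on the half-line, with $\lambda_n^-=q^{2n+1}/t$.

The operator $L^+\oplus L^-$ is self-adjoint on $\operatorname{Dom}K=\mathcal D$. The operator $H_0$ is symmetric on $\mathcal D$ and agrees with it on a core, so the two are equal. In the same way,
$$H_\theta=U_\theta H_0U_\theta^*,\qquad U_\theta u_n^\pm=e^{2in\theta}u_n^\pm.$$
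So $H_\theta$ is self-adjoint on $\mathcal D$ and is the closure of its restriction to the span of the $u_\kappa$. This is the realisation used in [KS].

**Averaging.** The bounded operator $f(H_0/2)$ has no matrix entries between the two chains. Averaging its conjugates by $U_\theta$ removes all remaining off-diagonal entries. Thus, as a weak integral,
$$\frac1{2\pi}\int_0^{2\pi}f(H_\theta/2)\,d\theta=g(K),\qquad g(\kappa)=\langle f(H_0/2)u_\kappa,u_\kappa\rangle.$$
By (1), $h(f(\rho_{s,t}))=h(g(\rho_{\infty,t}))$. By (A) this equals $\int f(y/2)\,d\mu(y)$, where
$$\mu=\frac1{q(t-t^{-1})}\Big(\sum_{n\ge0}\lambda_n^-\mu_n^--\sum_{n\in\mathbb Z}\lambda_n^+\mu_n^+\Big)$$
and $\mu_n^\pm$ is the spectral measure of $L^\pm$ at $u_n^\pm$.

Apply (3) to both sums. The terms $\sum_jM_{q^{2j+1}/(st)}$ cancel, leaving
$$q(s-s^{-1})(t-t^{-1})\,\mu=\sum_{n\ge0}M_{q^{2n+1}s/t}+\sum_{n\ge0}M_{q^{2n+1}t/s}-\sum_{n\in\mathbb Z}M_{-q^{2n+1}st}.\tag{15}$$
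Since $M_w=w\beta_w$ and $(s-s^{-1})(t-t^{-1})$ has the sign of $st$, this is (B). ∎

## 5. Proof of (C)

Put
$$P_w(z)=\frac w{(1-wz)(1-w/z)}=P_{1/w}(z),\qquad S_b(z)=\sum_{n\in\mathbb Z}P_{bp^n}(z).$$
We use the classical partial fraction expansion
$$S_b(z)-S_d(z)=\frac{b\,(p)_\infty^2\,\Theta(bd)\,\Theta(d/b)\,(pz^2,pz^{-2})_\infty}{\Theta(bz)\,\Theta(b/z)\,\Theta(dz)\,\Theta(d/z)}.\tag{16}$$

To prove it, fix generic $z,d$ and regard both sides as functions of $b\in\mathbb C^*$. Both are invariant under $b\mapsto pb$, and their only poles are simple poles on $z^{\pm1}p^{\mathbb Z}$. At $b=z$, both have principal part $z/((1-z^2)(1-b/z))$. By the symmetry $z\leftrightarrow z^{-1}$, the principal parts also agree at $b=z^{-1}$. The difference is therefore constant by Liouville's theorem, and it vanishes at $b=d$.

Take $b=qs/t$ and $d=-qst$. Then $b\,\Theta(bd)\Theta(d/b)=\frac q{st}\Theta(-s^2)\Theta(-t^2)$. Put $R_w(z)=(1-z^2)(1-z^{-2})P_w(z)$. Using $P_w=P_{1/w}$ for the terms of $S_b$ with $n<0$, we can write (16) as
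$$q(s-s^{-1})(t-t^{-1})\,CW=\sum_{n\ge0}R_{q^{2n+1}s/t}+\sum_{n\ge0}R_{q^{2n+1}t/s}-\sum_{n\in\mathbb Z}R_{-q^{2n+1}st}.\tag{17}$$

Compare (15) with (17) term by term. The absolutely continuous part of $M_w$ is $R_w(e^{i\varphi})\,d\varphi/2\pi$. For $|w|>1$, its atom has mass
$$w-w^{-1}=\operatorname*{Res}_{z=w}\frac{R_w(z)}z.$$
If $s^2t^{\pm2}\notin p^{\mathbb Z}$, the four sets $b^{\pm1}p^{\mathbb Z}$, $d^{\pm1}p^{\mathbb Z}$ are disjoint (note that $bd<0$). So no other term of (17) has a pole at $w$. This proves (C). ∎

## 6. Proof of (D)

Let $H=\pi_\theta(\rho)$, a band matrix that is self-adjoint on $\mathcal D$. Put $R=(H+i)^{-1}$, so that $Q^2R$ is bounded. Let $\chi$ be the projection onto the closed span of the $e_k$ with $k\le0$.

The diagonal operators $Q^2\chi$ and $Q^{-2}(1-\chi)$ are trace class. Hence so is $(1-\chi)R=Q^{-2}(1-\chi)\cdot Q^2R$. The commutator $[\chi,H]$ has finitely many nonzero entries, and $R\chi=\chi R+R[\chi,H]R$. Therefore
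$$Q^2R^2=(Q^2R)(1-\chi)R+(Q^2\chi)R^2+(Q^2R)[\chi,H]R^2$$
is trace class.

If $(1+y^2)f(y)$ is bounded, then $Q^2\bar f(H)=Q^2R^2\cdot(H+i)^2\bar f(H)$ is trace class, and its adjoint extends $f(H)Q^2$. The trace is $\sum_kq^{-2k}\langle f(H)e_k,e_k\rangle$. By the last assertion of the Proposition, $h(|f|(\rho))<\infty$. Fubini's theorem identifies the average of the trace with (1), and (A)–(C) extend to $f$ by linearity.

Finally, suppose only that $f$ is bounded and $f(K)Q^2$ is trace class. Multiplying on the left by a bounded function of $K$ shows that $|f|(K)Q^2$ is trace class. So $h(|f|(\rho_{\infty,t}))<\infty$, and the same argument applies. ∎
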